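\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\startpara}[1]{\vskip5pt\noindent{\bf #1.}}
\newcommand{\PONE}{\textsf{Player~1}\xspace}
\newcommand{\PTWO}{\textsf{Player~2}\xspace}
\newcommand{\RatEXP}{\ensuremath{\mathsf{RatEXP}}\xspace}
\newcommand{\EXPTIME}{\ensuremath{\mathsf{EXPTIME}}\xspace}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}\xspace}
\newcommand{\PosSLP}{\ensuremath{\mathsf{PosSLP}}\xspace}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\Newton}{\mathsf{Newton}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ach}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vex}{vex}

\title{The Exact Complexity of Two-objective Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

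\begin{abstract}
We consider turn-based stochastic games in which one player has to guarantee lower bounds on two expected rewards at once. Brenguier and Forejt proved this problem decidable for stopping and for discounted games. Their proof gives no bound on the size of the Pareto curve or on the running time, and they left both questions open.

We first show that a game with $n$ states has at most $2^{O(n^2)}$ extremal points on its Pareto curve, whatever its probabilities and rewards. Our main result determines the complexity of the problem: it is complete for the class of languages decidable in exponential time by machines with polynomially many rational registers and unit-cost arithmetic. The upper bound combines a recursive decomposition of the curve with a Newton method. The lower bound writes an exponentially long computation, including exact multiplications, along a single Pareto curve.

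In particular, the problem is \EXPTIME-hard, already for two reachability targets or for any fixed discount factor, and it is solvable in exponential time with an oracle for \PosSLP.
\end{abstract}

\section{Introduction}

A controller for a real system has to cope both with random events and with an environment about which nothing can be assumed. The standard model for this situation is a turn-based stochastic game. It is played on a finite graph in which each state belongs to the controller (\PONE), to the environment (\PTWO), or to chance, and the owner of the current state selects the next one. States carry rewards, and the quality of a controller is measured by the expected sum of the rewards, possibly discounted.

One number is rarely enough to describe a good controller. There is usually a trade-off, most often between two quantities such as performance and cost. This leads to the \emph{two-objective problem}: given two reward functions and two thresholds, does \PONE have a randomised strategy that meets both thresholds in expectation against every strategy of \PTWO? The best pairs of thresholds that can be met form the \emph{Pareto curve} of the game.

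Chen et al.~\cite{CFKSW13} showed how to approximate this curve in \emph{stopping} games, those that terminate almost surely under all strategies. Brenguier and Forejt~\cite{BF16} then proved that the curve of a two-objective stopping game has finitely many extremal points. The problem can therefore be decided by looking for curves with $1,2,3,\dots$ extremal points until the right ones are found. Finiteness is proved by ruling out accumulation points, which says nothing about how long the search takes. They asked for a bound on the number of extremal points, with the aim of bounding the complexity of the problem.

We give such a bound, and we determine the complexity exactly. With one objective the problem lies in $\mathsf{NP}\cap\mathsf{coNP}$~\cite{Condon92}, and without \PTWO it reduces to linear programming~\cite{EKVY08}. It turns out that two objectives and an adversary together suffice to simulate exponentially long computations. These computations can even multiply numbers at unit cost, so the problem is complete for an arithmetic version of \EXPTIME.

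\startpara{Related work}
For an unbounded number of objectives, \cite{CFKSW13} proves $\mathsf{PSPACE}$-hardness; it also proves undecidability when \PONE may not randomise. Later work treats long-run objectives~\cite{BKTW15}, approximation in non-stopping reachability games~\cite{ACKWW20}, disjunctions of objectives~\cite{WW21} and qualitative objectives~\cite{GLM26}. We know of no published complexity bound for the exact two-objective problem beyond decidability and the hardness inherited from one objective.

Several of our tools have precedents. Describing a game by convex envelopes of functions of a weight is classical in games with incomplete information~\cite{AM95,PZ73}. Deciding exact thresholds by Newton's method, a separation bound and unit-cost arithmetic follows~\cite{ABKM09,ESY12}. Our lower bound is closest in spirit to two earlier ones. Balaji et al.~\cite{BKNPS19} iterate monotone straight-line programs to prove that finite-horizon value iteration is \EXPTIME-hard. Fearnley et al.~\cite{FIS20} use value functions with exponentially many pieces to prove that one-clock priced timed games are $\mathsf{PSPACE}$-hard. Our games have neither a horizon nor a clock, and the role of time is played by the relative weight of the two objectives. Building a parabola by repeated halving is similar to~\cite{Yar17}, and obtaining squares from reciprocals is an old device, used for example in~\cite{AAM18}.

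\startpara{Our contribution}
Let \RatEXP be the class of languages decidable in exponential time with polynomially many rational registers and unit-cost arithmetic (see Sec.~\ref{sec:prelims}). We prove the following.
\begin{itemize}
\item The Pareto curves of a two-objective stopping game with $n$ states, each with at most two successors, have $2^{O(n^2)}$ extremal points (Thm.~\ref{thm:size}).
\item The two-objective total-reward problem for stopping games and the two-objective discounted-reward problem are \RatEXP-complete (Cor.~\ref{cor:main}). Hardness holds for two reachability targets, and for every fixed discount factor.
\item Consequently, both problems are \EXPTIME-hard and lie in $\EXPTIME^{\PosSLP}\subseteq\EXPSPACE$. They have no polynomial-time algorithm, unconditionally.
\item A single extremal point can need doubly exponentially many bits (Rem.~\ref{rem:bits}).
\end{itemize}

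\startpara{Outline of the paper}
Sec.~\ref{sec:size} bounds the number of extremal points. Sec.~\ref{sec:upper} turns that proof into an algorithm, and Sec.~\ref{sec:lower} proves the matching lower bound. Two technical lemmas are proved in the appendix.

\section{Preliminaries on stochastic games}\label{sec:prelims}

A \emph{polygon} is a continuous, convex, piecewise affine function on an interval. Its \emph{breakpoints} are the points where its slope changes, and they cut the interval into \emph{pieces}. The breakpoints of a tuple of polygons are those of all its components. The \emph{chord} of $f$ over $[x,y]$ is the affine function that agrees with $f$ at $x$ and $y$. We write $\vex f$ for the largest convex function below $f$. Tuples of functions are ordered pointwise, and $\|\cdot\|$ is the supremum norm over all components. Logarithms are in base~$2$.

\startpara{Stochastic games}
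A \emph{game} has a finite set $S$ of states, divided into \PONE states $S_\Box$, \PTWO states $S_\Diamond$, stochastic states $S_\bigcirc$ and terminal states. Each non-terminal state $s$ has a non-empty set $\Delta(s)$ of successors. If $s$ is stochastic, the successors $t$ come with positive rational probabilities $\Delta(s,t)$ that sum to $1$. A play ends when it reaches a terminal state.

\startpara{Strategies}
A \emph{strategy} of a player assigns a distribution on successors to every finite path ending in a state of that player. Two strategies and an initial state determine a probability measure on plays. The game is \emph{stopping} if every such measure gives probability $1$ to reaching a terminal state.

\startpara{Total and discounted reward}
Each state has a reward vector $\vec r(s)\in\mathbb Q^2$, which is zero in terminal states. A vector $\vec z$ is \emph{achievable} from $s$ if \PONE has a strategy such that $\mathbb E[\sum_j\vec r(s_j)]\ge\vec z$ for all strategies of \PTWO, where $s_0s_1\ldots$ is the play from $s$. The achievable vectors form the set $\ach_s$, whose maximal elements form the \emph{Pareto curve}. Probabilities of reaching given terminal states are a special case. For \emph{discounted} reward with factor $\delta\in(0,1)$, the sum is replaced by $\sum_j\delta^j\vec r(s_j)$.

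\startpara{The problems}
All numbers in the input are rationals written in binary.

\begin{definition}[Two-objective problems]
The \emph{total-reward problem} asks, for a stopping game, a state $s_0$ and $\vec z\in\mathbb Q^2$, whether $\vec z$ is achievable from $s_0$. The \emph{discounted-reward problem} asks the same for an arbitrary game and a given discount factor.
\end{definition}

The second problem reduces to the first by terminating the play with probability $1-\delta$ after each step.

\startpara{Simplifying assumption}
We assume that every state has at most two successors. For total reward this is arranged by inserting states with reward zero. We write $n$ for the number of non-terminal states, and $\poly$ for a quantity bounded by a polynomial in the size of the input.

\startpara{Arithmetic machines}
We use the machines of Blum, Shub and Smale~\cite{BSS89}, with binary inputs and with $0$ and $1$ as the only constants. Such a machine has a finite program and a tape of registers holding rational numbers. An addition, subtraction, multiplication, division or comparison takes one step.

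\begin{definition}
\RatEXP is the class of languages decided by such machines in $2^{\poly}$ steps with $\poly$ registers.
\end{definition}

This is the constant-free Boolean part of the real class defined by polynomial space and exponential time~\cite{CB07}. The problem \PosSLP asks whether a given circuit over $\{1,+,-,\times\}$ computes a positive integer. We have
\[
\EXPTIME\ \subseteq\ \RatEXP\ \subseteq\ \EXPTIME^{\PosSLP}\ \subseteq\ \EXPSPACE .
\]
For the first inclusion, store each half of a Turing tape in one register, as a base-$4$ fraction with digits $1$ and $3$. For the second, represent each register by the circuit that computed it and use the oracle for comparisons. The third holds because $\PosSLP\in\mathsf{PSPACE}$~\cite{ABKM09}. If $\PosSLP\in\mathsf P$, then $\RatEXP=\EXPTIME$.

\subsection{Equations for support functions}\label{sec:eqns}

We rely on the following result of~\cite{CFKSW13,BKTW15}; see also \cite[Sec.~2.1]{BF16}. In a stopping game, the sets $\ach_s$ are non-empty, closed, convex, downward closed and bounded above. For non-terminal $s$, the set $\ach_s-\vec r(s)$ is obtained from the sets $\ach_t$, $t\in\Delta(s)$, as the convex hull of their union if $s\in S_\Box$, as their intersection if $s\in S_\Diamond$, and as $\sum_t\Delta(s,t)\ach_t$ if $s\in S_\bigcirc$.

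We identify a vector $\vec z$ with the affine function $z(\theta)=(1-\theta)z_1+\theta z_2$ on $[0,1]$, and write $r_s$ for the function identified with $\vec r(s)$. Let $h_s(\theta)=\sup\{z(\theta)\mid\vec z\in\ach_s\}$. This function is continuous and convex, and
\begin{equation}\label{eq:ach}
\vec z\in\ach_s\quad\Longleftrightarrow\quad z\le h_s .
\end{equation}
When $h_s$ is a polygon, its pieces correspond to the extremal points of the Pareto curve. The equations for the sets $\ach_s$ translate to $h=Fh$, where
\[
(Fg)_s=\begin{cases}
r_s & \text{if $s$ is terminal,}\\
r_s+\max_{t\in\Delta(s)}g_t & \text{if } s\in S_\Box,\\
\vex\big(r_s+\min_{t\in\Delta(s)}g_t\big) & \text{if } s\in S_\Diamond,\\
r_s+\sum_{t\in\Delta(s)}\Delta(s,t)\,g_t & \text{if } s\in S_\bigcirc .
\end{cases}
\]

We will restrict these equations to subintervals, and so we need boundary conditions. A \emph{system} consists of a stopping game, an interval $I=[a,b]$ with $a<b$, an affine function $r_s$ on $I$ for every state (terminal states included), and two \emph{caps} $c_s(a),c_s(b)\in\mathbb R\cup\{+\infty\}$ for every $s\in S_\Diamond$. Its operator $F$ acts on tuples of continuous convex functions on $I$. It is defined as above, except that for $s\in S_\Diamond$ we take the largest convex function that lies below $r_s+\min_t g_t$ and does not exceed the caps at $a$ and $b$. To \emph{freeze} a state $s$ at an affine function $\ell$ is to make $s$ terminal and set $r_s=\ell$. The game remains stopping.

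Let $w_s$ be one plus the largest expected number of steps to termination from $s$, over all pairs of strategies, and let $T=\max_s w_s$. These numbers are the values of a Markov decision process, so they are computable in polynomial time and $T\le2^{\poly}$. We have $w_s\ge1$ for all states, $w_s\ge1+w_t$ for every successor $t$ of a player state $s$, and $w_s\ge1+\sum_t\Delta(s,t)w_t$ for stochastic $s$. Freezing preserves these inequalities, so we keep the same $w$ and $T$ in all systems derived from a given game.

\begin{lemma}\label{lem:basic}
The following hold in every system, for all $\eps\ge0$.
\begin{enumerate}
\item\label{it:step} $F$ is monotone and non-expansive. Moreover, $F(g+\eps w)\le Fg+\eps(w-1)$ and $F(g-\eps w)\ge Fg-\eps(w-1)$.
\item\label{it:compare} $F$ has a unique fixpoint $h$, called the \emph{solution}. If $Fg\le g+\eps$ then $h\le g+\eps w$, and if $Fg\ge g-\eps$ then $h\ge g-\eps w$.
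\item\label{it:affine} For $s\in S_\Diamond$, the function $h_s$ is affine near every interior point of $I$ at which $h_s<r_s+\min_t h_t$.
\item\label{it:restrict} The restriction of $h$ to an interval $J\subseteq I$ is the solution of the system on $J$ whose caps are the values of $h$ at the ends of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~\ref{it:step} follows case by case from the definition of $F$ and the inequalities for $w$. Since $w-1\le(1-1/T)w$, it makes $F$ a contraction for the norm $\max_s\|g_s\|/w_s$, so the iterates of $F$ converge to a unique fixpoint. If $Fg\le g+\eps$, then $F(g+\eps w)\le g+\eps w$, and the iterates from $g+\eps w$ decrease to $h$. The other half of item~\ref{it:compare} is symmetric.

If item~\ref{it:affine} failed, replacing $h_s$ by a short chord around the point would give a larger convex function satisfying the same constraints.

For item~\ref{it:restrict}, only states $s\in S_\Diamond$ need an argument. Let $\psi$ be convex on $J$, below $r_s+\min_t h_t$, and at most $h_s$ at the ends of $J$. Then $\psi\le h_s$ at these ends and wherever $h_s=r_s+\min_t h_t$. The remaining points form open intervals, on each of which $h_s$ is affine by item~\ref{it:affine}. Hence $\psi\le h_s$ on all of $J$. \qed
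\end{proof}

\section{Number of extremal points}\label{sec:size}

\begin{theorem}\label{thm:size}
The solution of a system with $n$ non-terminal states is a tuple of polygons with at most $N_n=n!\cdot2^{n(n+1)/2}$ pieces. In particular, each Pareto curve of a two-objective stopping game has at most $N_n$ extremal points.
\end{theorem}

We compare $h$ with the values of single-objective games. For $\theta\in I$, let $u(\theta)\in\mathbb R^S$ be the unique solution of the scalar equations obtained from $h=Fh$ at the point $\theta$ by dropping $\vex$ and the caps. There are at most $2^n$ ways to select one successor in every player state. Each selection gives a Markov chain whose value is affine in $\theta$, and the points where this value satisfies the scalar equations form a closed interval. These intervals cover $I$. Hence $I$ can be cut into at most $2^n$ intervals on which $u$ is affine.

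Each difference $h_s-u_s$ is convex on such an interval. The key observation is that their minimum is concave.

\begin{lemma}\label{lem:concave}
Suppose that $u$ is affine on $I$ and $n\ge1$. Then $m=\min_s(h_s-u_s)$, where $s$ ranges over the non-terminal states, is concave.
\end{lemma}
\begin{proof}
Write $d_s=h_s-u_s$. As $Fu\le u$, we have $d_s\le0$, with equality in terminal states. So $m$ is also the minimum over all states.

Suppose that $m$ drops below its chord $\ell$ over some interval. Let $\theta$ be the leftmost minimiser of $m-\ell$ in that interval; it is an interior point. Let $Z=\{s\mid d_s(\theta)=m(\theta)\}$. Since $m(\theta)<\ell(\theta)\le0$, the set $Z$ contains no terminal state. Consider $s\in Z$.
\begin{itemize}
\item If $s\in S_\bigcirc$, then $d_s=\sum_t\Delta(s,t)d_t$, so all successors of $s$ are in $Z$.
\item If $s\in S_\Box$, take a successor $t$ with $u_s=r_s+u_t$ at $\theta$. As $h_s\ge r_s+h_t$, we get $d_t(\theta)\le d_s(\theta)$, so $t\in Z$.
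\item If $s\in S_\Diamond$, note that $d_s-\ell$ has a local minimum at $\theta$. If it were affine near $\theta$ it would be constant there, and $\theta$ would not be the leftmost minimiser. By Lem.~\ref{lem:basic}.\ref{it:affine}, some successor $t$ therefore has $h_s=r_s+h_t$ at $\theta$. As $u_s\le r_s+u_t$, again $t\in Z$.
\end{itemize}
Thus the players can keep the play in $Z$ forever, which is impossible in a stopping game. \qed
\end{proof}

The next lemma is stated for arbitrary lower bounds on $h$, because the algorithm needs it in that form.

\begin{lemma}\label{lem:cover}
Suppose that $u$ is affine on $I$ and $n\ge1$, and let $g\le h$ be a tuple of continuous convex functions. Then $I$ can be cut into at most $n$ intervals $J$, each with a non-terminal state $s$ such that the chord $\ell$ of $g_s$ over $J$ satisfies $g_s\le\ell\le h_s$ on $J$. The intervals and states are constructed from $g$ and $u$ alone.
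\end{lemma}
\begin{proof}
Let $\hat m$ be the least concave function above $\min_s(g_s-u_s)$, the minimum being over non-terminal states. By Lem.~\ref{lem:concave}, $\hat m\le m$. The sets $J_s=\{\theta\mid g_s(\theta)-u_s(\theta)\le\hat m(\theta)\}$ cover $I$, and they are closed intervals because $g_s-u_s-\hat m$ is continuous and convex. Cut $I$ into at most $n$ intervals $J$, each contained in some $J_s$. At both ends of $J$, the chord $\ell$ of $g_s$ is at most the concave function $u_s+\hat m$. So $\ell\le u_s+\hat m\le h_s$ throughout $J$. \qed
\end{proof}

We can now prove Thm.~\ref{thm:size} by induction on $n$. For $n=0$ the solution is affine. Otherwise, cut $I$ into at most $2^n$ intervals on which $u$ is affine, restrict the system to each by Lem.~\ref{lem:basic}.\ref{it:restrict}, and apply Lem.~\ref{lem:cover} with $g=h$. This gives at most $n2^n$ intervals, on each of which $h_s$ is affine for some non-terminal $s$. On such an interval we restrict again and freeze $s$ at $h_s$. The solution is unchanged, and only $n-1$ non-terminal states remain. So $h$ has at most $n2^nN_{n-1}=N_n$ pieces. \qed

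\section{Deciding achievability}\label{sec:upper}

\begin{theorem}\label{thm:upper}
The two-objective total-reward and discounted-reward problems are in \RatEXP.
\end{theorem}

\startpara{Outline of the proof of Thm.~\ref{thm:upper}}
By~\eqref{eq:ach} we need the sign of $\mu=\min_\theta(h_{s_0}(\theta)-z(\theta))$. Thm.~\ref{thm:size} and quantifier elimination give the following separation bound, proved in Appendix~\ref{app:sep}.

\begin{lemma}\label{lem:sep}
Either $\mu=0$ or $|\mu|\ge2^{-2^E}$, where $E=2^{\poly}$ for a fixed polynomial.
\end{lemma}

It is thus enough to approximate $h$, but the permitted error is triply exponentially small. There are two obstacles. First, we cannot store exponentially many breakpoints. In Sec.~\ref{sec:split} we represent an approximation by a few simpler systems, which are solved recursively whenever the approximation is needed. Second, value iteration may take doubly exponentially many rounds to reach this precision. In Sec.~\ref{sec:newton} we add a Newton step, which is fast except when the current error is close to the size of some feature of the solution. By Thm.~\ref{thm:size}, there are only exponentially many such sizes.

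\startpara{Frugal procedures}
We represent a tuple of polygons by the list of its values at the endpoints and breakpoints, together with these points. Consider a procedure that maps lists of $2^{\poly}$ rationals to such lists, requesting input entries by index and not storing its output. We call it \emph{frugal} if it uses $\poly$ registers and $2^{\poly}$ steps. Frugal procedures compose like logarithmic-space transducers: an intermediate entry is recomputed each time it is requested. If all lists obey one bound $2^{\poly}$, such calls can be nested to polynomial depth, because the register counts add and the running times multiply.

Sums, maxima, minima and convex hulls of piecewise affine functions can be computed frugally, by running through pairs and triples of list entries. The same is therefore true of $F$ and of $\|\cdot\|$. The function $u$ is computed frugally by running through all selections of successors.

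\subsection{Storing an approximation in few registers}\label{sec:split}

An \emph{approximant of error $\eps$} for a system with solution $h$ is a tuple $g$ of polygons with $h-\eps w\le g\le h$. Given such a $g$ and $n\ge1$, the frugal procedure $\Split(g)$ returns systems on consecutive subintervals of $I$, as follows.
\begin{itemize}
\item If $u$ is not affine on $I$, cut $I$ in two at the median breakpoint of $u$.
\item Otherwise, cut $I$ as in Lem.~\ref{lem:cover}, and on each part freeze the associated state $s$ at the chord of $g_s$.
\end{itemize}
In both cases, the caps of each new system are the values of $g$ at the ends of its interval. The result consists of at most $n+1$ systems, so it fits into $\poly$ registers. No accuracy is lost:

\begin{lemma}\label{lem:split}
If $g$ has error $\eps$, then the solution $h'$ of each system in $\Split(g)$ satisfies $h-\eps w\le h'\le h$ on its interval.
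\end{lemma}
\begin{proof}
Let $F'$ be the operator of the new system. Its caps and its newly frozen function, if any, lie between $g$ and $h$. Since they are at most $h$, Lem.~\ref{lem:basic}.\ref{it:restrict} gives $F'h\le h$.

We also have $F'(h-\eps w)\ge h-\eps w$. For the newly frozen state this holds because $g\ge h-\eps w$. For $s\in S_\Diamond$, the function $h_s-\eps w_s$ is convex, respects the caps, and lies below $r_s+h_t-\eps w_t$ for all successors $t$. For the other states it follows from Lem.~\ref{lem:basic}.\ref{it:step}. Now apply Lem.~\ref{lem:basic}.\ref{it:compare} to $F'$. \qed
\end{proof}

We will define a recursive procedure $\Solve$ which, given a system and a target $\gamma>0$, returns an approximant of error $\gamma$. For a list $L=\Split(g)$, the procedure $\Glue(L,\gamma)$ calls $\Solve$ with target $\gamma$ on each system of $L$. For each state, it returns the lower convex hull of the union of the resulting graphs. If $g$ has error $\eps$, these graphs lie between $h-(\eps+\gamma)w$ and $h$. The lower bound is convex, so $\Glue(L,\gamma)$ is an approximant of error $\eps+\gamma$.

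\subsection{A Newton step}\label{sec:newton}

\begin{lemma}\label{lem:newton}
There are an absolute constant $C\ge200$ and a frugal procedure $\Newton$ with the following property. Every system has a set of $2^{O(n^2)}$ positive reals, its \emph{critical scales}. Given a tuple $g$ of polygons and $\eta>0$ with $\|g-h\|\le\eta$, the procedure returns a tuple $g'=\Newton(g,\eta)$ of polygons. If $0<\rho\le1/200$ and no critical scale lies in $(\rho\eta,\eta/\rho)$, then $\|g'-h\|\le CT\rho\eta$.
\end{lemma}

The procedure is given neither $\rho$ nor the critical scales. The full proof is in Appendix~\ref{app:newton}, and the idea is as follows. The critical scales measure how far $h$ is from being affine between two of its breakpoints, and how far a transition is from being optimal at a breakpoint. Under the hypothesis, each of these quantities is either negligible or clearly visible in $g$. We can then read off from $g$ the significant breakpoints, up to a relative error $O(\rho)$, and the transitions that matter at each of them. This turns $h=Fh$ into linear equations, which hold up to $O(\rho\eta)$. They describe a Markov chain that terminates in expected time at most $2T$, so solving them gives $h$ up to $O(T\rho\eta)$.

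\subsection{The algorithm}

Let $R$ be the maximum of $1$, of all $\|r_s\|$, and of the absolute values of the finite caps. Then $\|F0\|\le R$, so $-Rw\le h\le Rw$, and the constant tuple $-Rw$ is an approximant of error $2R$. With target $\gamma$, the procedure $\Solve$ works as follows.
\begin{enumerate}
\item If all states are terminal, return $(r_s)_{s\in S}$.
\item Set $L:=\Split(-Rw)$ and $\eps:=2R$.
\item While $\eps>\gamma/2$, perform the following \emph{round}.
\begin{enumerate}
\item Let $g=\Glue(L,\eps/(2T))$, $g'=\Newton(g,2T\eps)$ and $e=\|Fg'-g'\|$.
\item Consider the pairs $\big(Fg,\ (1-\frac1{2T})\eps\big)$ and $(g'-ew,\ 2e)$. Let $(g^*,\eps^*)$ be the one with the smaller second entry.
\item Set $L:=\Split(g^*)$ and $\eps:=\eps^*$.
\end{enumerate}
\item Return $\Glue(L,\gamma/2)$.
\end{enumerate}

The invariant is that $L$ was obtained from an approximant of error $\eps$. In a round, $g$ has error $(1+\frac1{2T})\eps$, so $\|g-h\|\le2T\eps$, as $\Newton$ requires. By Lem.~\ref{lem:basic}.\ref{it:step}, $Fg$ has error $(1-\frac1T)(1+\frac1{2T})\eps\le(1-\frac1{2T})\eps$. By Lem.~\ref{lem:basic}.\ref{it:compare}, $g'-ew$ is an approximant of error $2e$. So the invariant is maintained, and the result has error $\gamma$.

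\begin{lemma}\label{lem:rounds}
Not counting recursive calls, the number of rounds of $\Solve$ is at most $2^{O(n^2)}\big(T\log(2T)+\log\log(4+R/\gamma)\big)$.
\end{lemma}
\begin{proof}
Call $-\log(2T\eps)$ the \emph{position}. Every round increases it by at least $1/(2T)$. Put marks at the initial position, at the position that corresponds to $\eps=\gamma/2$, and at $-\log c$ for each critical scale $c$. The first two marks are $\log(4R/\gamma)$ apart.

Let $d$ be the distance from the current position to the nearest mark, and let $d_0=2\log(8CT^2)$. If $d\ge d_0$, then Lem.~\ref{lem:newton} applies with $\rho=2^{-d}$. As $F$ is non-expansive,
\[
2e\ \le\ 4\|g'-h\|\ \le\ 8CT^22^{-d}\eps\ \le\ 2^{-d/2}\eps ,
\]
so the position advances by at least $d/2$. Unless it passes a mark, such a round either multiplies the distance from the previous mark by at least $3/2$, or at least halves the distance to the next one. Between two consecutive marks there are thus $O(\log\log(4+R/\gamma))$ rounds with $d\ge d_0$, and $O(Td_0)$ other rounds. \qed
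\end{proof}

We can now prove Thm.~\ref{thm:upper}. Compute the bound $\beta=2^{-2^E}$ of Lem.~\ref{lem:sep} by $E$ squarings. Call $\Solve$ on the input game, with $I=[0,1]$, infinite caps and target $\beta/(4T)$. The result $g$ satisfies $\mu-\beta/4\le\min_\theta(g_{s_0}(\theta)-z(\theta))\le\mu$. So $\vec z$ is achievable exactly when this minimum is at least $-\beta/2$.

It remains to count resources. A recursive call either halves the number of breakpoints of $u$, which is less than $2^n$, or freezes a state. The recursion depth is therefore at most $D=n(n+1)$. As $\Glue$ creates no breakpoints beyond those of its parts and their endpoints, all results of $\Solve$ and $\Glue$ have at most $(n+1)^D=2^{\poly}$ pieces.

Each approximant passed to $\Split$ has error at most $2R$, and hence norm at most $3TR$. So a recursive call multiplies $R$ by at most $3T$, and it divides $\gamma$ by at most $4T$. Thus $\log\log(4+R/\gamma)\le2^{\poly}$ in all calls, and by Lem.~\ref{lem:rounds} each call performs $2^{\poly}$ rounds. A call stores only the old and new values of $L$ and $\eps$. Each of its rounds composes a constant number of frugal procedures with the recursive calls. Altogether the algorithm uses $\poly$ registers and $2^{\poly}$ steps. \qed

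\section{Simulating machines by games}\label{sec:lower}

\begin{theorem}\label{thm:lower}
The following problems are \RatEXP-hard under polynomial-time many-one reductions:
\begin{enumerate}
\item the two-objective total-reward problem, even when each objective is the probability of reaching one terminal state;
\item the two-objective discounted-reward problem, for every fixed rational discount factor.
\end{enumerate}
\end{theorem}

Together with Thm.~\ref{thm:upper}, this gives our main result.

\begin{corollary}\label{cor:main}
Both two-objective problems are \RatEXP-complete. In particular, they are \EXPTIME-hard and belong to $\EXPTIME^{\PosSLP}$.
\end{corollary}

\startpara{Outline of the proof of Thm.~\ref{thm:lower}}
To simulate $K=2^m$ steps of a machine, we build a game whose functions $h_s$ are polygons close to the parabola $\theta^2$. A number computed at time $k$ is stored as a tiny vertical displacement of the vertex above $\theta=2k$. A small acyclic game acts on all these vertices in parallel. We construct such games for moving a displacement along the curve (Sec.~\ref{sec:move}) and for arithmetic (Sec.~\ref{sec:mult}). Closing a cycle through them forces the displacements at $2k+2$ to encode the successor of the configuration encoded at $2k$ (Sec.~\ref{sec:loop}). One achievability query then reads the sign of a displacement at $2K$.

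We use the interval $I=[-M,M]$ with $M=2K+4$ in place of $[0,1]$. This is only a change of variable: an affine function $\ell$ now stands for the vector $(\ell(-M),\ell(M))$. The polygons below are defined on all of $\mathbb R$, and the games compute their restrictions to $I$.

\subsection{Gadgets and signals}\label{sec:signals}

A \emph{gadget} is an acyclic circuit whose leaves are inputs or rational affine functions. Its gates compute $\max(f,g)$, $\vex\min(f,g)$, or a rational convex combination of $f$ and $g$. We view the gates as \PONE, \PTWO and stochastic states with reward zero. An affine leaf is a state with the corresponding reward that leads to a terminal state. In a gadget without inputs, we can multiply the output by a positive constant, or add a constant to it, by doing so to every leaf.

Let $A_{d,\xi}$ be the polygon that interpolates $\theta^2$ at the points of $\xi+d\mathbb Z$.

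\begin{lemma}\label{lem:parabola}
For fixed rational $\xi$ and $d\in\{1,2\}$, the polygon $A_{d,\xi}$ is computed on $I$ by a gadget with no inputs and $O(m)$ gates, which can be built in time polynomial in $m$.
\end{lemma}
\begin{proof}
We have $A_{d,\xi}(\theta)=\theta^2+v(d-v)$, where $v=(\theta-\xi)\bmod d$. It follows that
\begin{align*}
\tfrac12(A_{d,\xi}+A_{d,\xi+d/2})&=A_{d/2,\xi}+d^2/8,\\
\max(A_{d,\xi},A_{d,\xi+d/2})&=A_{d/2,\xi+d/4}+3d^2/16 .
\end{align*}
Start with the least power of two $d\ge2M$. Then $A_{d,\xi}$ and $A_{d,\xi+d/2}$ are maxima of at most two affine functions on $I$. The identities produce the corresponding pair for $d/2$, up to additive constants, which we remove by averaging with constant leaves. This loses a factor $2$ at each level, and we restore it by scaling all leaves at the end. \qed
\end{proof}

From now on, $A_\xi=A_{2,\xi}$. For $\xi\in[0,2]$ and $k\in\mathbb Z$, the $k$-th \emph{cell} of $\xi$ is $[c-1,c+1]$, where $c=\xi+2k$. In this cell we use \emph{local coordinates}: we put $t=\theta-c$, and subtract the tangent $2c\theta-c^2$ from every function. The parabola becomes $t^2$, the polygon $A_\xi$ becomes $2|t|$, and $A_{\xi+1}$ becomes the constant $1$.

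A \emph{$\xi$-polygon} consists, in the $k$-th cell of $\xi$, of the two segments that join $(-1,1)$ and $(1,1)$ to an \emph{apex} $(u_k,v_k)$. We require $|u_k|,|v_k|\le1/10$, and $u_k=v_k=0$ unless $0\le k\le K$. The local slopes have absolute values in $[9/11,11/9]$. The parabola has local slopes $\pm2$ at the ends of a cell, so the segments do fit together to a convex function. On $I$, the slopes of a $\xi$-polygon are at most $2M+4$ in absolute value. Its values at $\pm M$ do not depend on the apexes.

For a sequence $x=(x_k)_{k\in\mathbb Z}$, the \emph{signal} $P_\xi[x]$ is the $\xi$-polygon with apexes $(0,x_k)$. In local coordinates it is
\begin{equation}\label{eq:signal}
|t|+x_k(1-|t|) ,
\end{equation}
and $P_\xi[0]=A_{1,\xi}$. By~\eqref{eq:signal}, the three kinds of gates act on signals with the same $\xi$ as the entrywise maximum, minimum and convex combination of the sequences.

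\subsection{Moving a signal along the curve}\label{sec:move}

The next lemma uses \PTWO to retain one point of a function in each cell and discard the rest.

\begin{lemma}\label{lem:pin}
For each rational $\xi\in[0,2]$ there is a gadget with the following property. Let $Q$ be a $\xi$-polygon, and let $f$ be a convex function that passes through every apex of $Q$ with local left slope at most $-3/2$ and local right slope at least $3/2$. Then on input $f$ the gadget outputs $Q$.
\end{lemma}
\begin{proof}
Let $\ell_-$ and $\ell_+$ be the affine functions with slopes $2M+4$ and $-(2M+4)$ that agree with $P_\xi[0]$ at $-M$ and at $M$, respectively. The gadget computes $\vex\min(f,A_{\xi+1},\ell_-,\ell_+)$ with three gates. The polygon $Q$ is convex and lies below all four functions on $I$, so it lies below the output. Every vertex of $Q$ on $I$, including the two endpoints, is on the graph of one of the four functions. So the output also lies below $Q$. \qed
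\end{proof}

\begin{lemma}\label{lem:shift}
Let $\xi$ and $\zeta\in(0,1/2]$ be rationals with $\xi,\xi+\zeta\in[0,2]$. There is a gadget that maps every $\xi$-polygon $Q$ whose apexes satisfy $u_k<\zeta$ to $P_{\xi+\zeta}[y]$, where
\[
y_k=\frac{(1-\zeta)(v_k-u_k)}{8(1-u_k)} .
\]
\end{lemma}
\begin{proof}
In the $k$-th cell of $\xi$, the polygon $Q$ has slope $q=(1-v_k)/(1-u_k)$ at $t=\zeta$, and its value there is $1-(1-\zeta)q=\zeta+8y_k$. Passing to the local coordinates of $\xi+\zeta$ lowers this value by $\zeta^2$ and the slope by $2\zeta$. Hence
\[
f=\tfrac78A_{\xi+\zeta}+\tfrac18(Q-\zeta+\zeta^2)
\]
passes through $(0,y_k)$ in the $k$-th cell of $\xi+\zeta$, with one-sided slopes $\pm\frac74+\frac18(q-2\zeta)$. Since $|q-2\zeta|\le11/9$ and $|y_k|\le1/10$, Lem.~\ref{lem:pin} applies to $f$. The additive constant in $f$ is absorbed into the gadget for $A_{\xi+\zeta}$. \qed
\end{proof}

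We call this gadget the \emph{shift} by $\zeta$. The shift by $1/2$ maps $P_\xi[x]$ to $P_{\xi+1/2}[x/16]$. The same construction with left and right exchanged maps $P_{1/2}[x]$ to $P_0[x/16]$.

\subsection{Exact multiplication}\label{sec:mult}

So far all operations on signals are piecewise linear. A non-linear one arises when we let an apex move sideways.

\begin{lemma}\label{lem:bend}
Let $\kappa\in\{1,-1\}$, and let $\zeta\in(0,1/10]$ be rational. There is a gadget that maps every signal $P_0[x]$ with $|x_k|\le\zeta$ for all $k$ to $P_0[y]$, where
\[
y_k=\frac{\alpha x_k}{1+\beta x_k},\qquad
\alpha=\frac{(\frac12+\zeta)(1-\zeta)(1.8\kappa-1)}{128B},\qquad
\beta=\frac\zeta B,
\]
and $B=34.2\kappa-1+2\zeta$. Here $10^{-5}<\alpha<10^{-3}$, and $\beta$ has the sign of $\kappa$.
\end{lemma}
\begin{proof}
We work in the $k$-th cell of $\zeta$, in the range $|t|<\zeta$. There, the polygon $W_\kappa=A_{\zeta-\kappa/10}-0.19$ equals $1.8\kappa t$, and $P_0[x]-\zeta+\zeta^2$ equals $(1-2\zeta)t+x_k(1-\zeta-t)$. Let
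\[
f=\max\Big(W_\kappa,\ \tfrac9{10}W_{-\kappa}+\tfrac1{10}\big(P_0[x]-\zeta+\zeta^2\big)\Big).
\]
In this range the two arguments are lines, with slopes $1.8\kappa$ and $-1.62\kappa+(1-2\zeta-x_k)/10$. These slopes have opposite signs and absolute values above $3/2$. The lines cross at
\[
u_k=\frac{(1-\zeta)x_k}{B+x_k},\qquad v_k=1.8\kappa u_k,
\]
and $|u_k|\le\zeta/33$. By Lem.~\ref{lem:pin} we obtain the $\zeta$-polygon with apexes $(u_k,v_k)$. Shift it by $\frac12-\zeta$, and then back by $\frac12$. The result is $P_0[y]$ with
\[
y_k=\frac{(\frac12+\zeta)(1.8\kappa-1)}{128}\cdot\frac{u_k}{1-u_k}.
\]
Finally, $u_k/(1-u_k)=(1-\zeta)x_k/(B+\zeta x_k)$. \qed
\end{proof}

All gadgets are monotone, so we carry each sequence together with its negation. A sequence $x$ is \emph{small} if $|x_k|\le10^{-7}$ for all $k$, and $x_k=0$ unless $0\le k\le K$. A \emph{wire} carrying $x$ is the pair of signals $(P_0[x],P_0[-x])$.

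\begin{lemma}\label{lem:arith}
There is an absolute constant $c\in(0,1]$ such that gadgets perform the following entrywise operations on wires carrying small sequences: negation, rational convex combination, multiplication by a rational in $[0,1]$, maximum, and $(x,y)\mapsto c\,xy$. The results are small.
\end{lemma}
\begin{proof}
Negation exchanges the two signals. Convex combinations act on both signals, and multiplication by a constant is a convex combination with $P_0[0]$. For the maximum, take the maximum of the first signals and the minimum of the second ones.

Next we compute squares. Apply Lem.~\ref{lem:bend} with $\zeta=10^{-7}$ and sign $\kappa$ to both signals of the wire, and average the results. This gives the signal of
\[
y=\frac12\Big(\frac{\alpha x}{1+\beta x}-\frac{\alpha x}{1-\beta x}\Big)=\frac{-\alpha\beta x^2}{1-\beta^2x^2}.
\]
Let $\alpha',\beta'$ be the constants of Lem.~\ref{lem:bend} for $\zeta=1/10$ and sign $-\kappa$. Then $\nu=-\beta/(\alpha\beta')$ lies in $(0,1)$. Multiply $y$ by $\nu$ and apply the second gadget. Since $1+\beta'\nu y=1/(1-\beta^2x^2)$, the output is the signal of
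\[
\frac{\alpha'\nu y}{1+\beta'\nu y}=\frac{\alpha'\beta^2}{\beta'}\,x^2 .
\]
The two choices of $\kappa$ give coefficients of opposite signs. After scaling down the larger one, we have a wire that carries a fixed positive multiple of $x^2$. Products follow from $xy=(\frac{x+y}2)^2-(\frac{x-y}2)^2$. \qed
\end{proof}

\subsection{Closing the cycle}\label{sec:loop}

We now prove Thm.~\ref{thm:lower}. Fix a machine for a language in \RatEXP and an input word, and let $K=2^m$ bound the running time, with $m\le\poly$.

\startpara{One step as a circuit}
Encode a configuration by an integer vector of polynomial dimension. Each register is given by a numerator and a positive denominator, and the control state and head positions by indicator bits. We add a step counter, a first entry equal to $1$, and an \emph{answer} entry, which is $1$ in the accepting state and $-1$ otherwise. A machine that has halted only increments its counter.

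For an integer $a$, the truth value of $a>0$ is $\min(1,\max(0,a))$, and case distinctions can be made by multiplying with such bits. So one step is computed by a polynomial-size circuit $\Phi$ over $\{+,-,\times,\max\}$, which takes the constant $1$ from the first entry. We let $\Phi$ multiply all its outputs by the truth value of ``the new counter is at most $K$''. If $v^0,\dots,v^K$ is the run, then $\Phi(v^k)=v^{k+1}$ for $k<K$, and $\Phi(v^K)=0$.

\startpara{Scaling}
Arrange $\Phi$ in layers, and copy the constant $1$ through all layers but the last. Suppose that wires hold the values of a layer multiplied by some $\lambda>0$, so that one wire holds $\lambda$ itself. By Lem.~\ref{lem:arith} we can produce the next layer multiplied by $c\lambda^2/2$. For a product gate, multiply the two wires and halve the result. For any other gate, compute half of its result and multiply by the wire holding $\lambda$.

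This gives a gadget of polynomial size which applies one map $\Psi$ at every index $k$. We have $\Psi(0)=0$. If $v$ has first entry $1$, and $\lambda>0$ is such that the entries of $\lambda v$ are at most $10^{-7}$ in absolute value, then
\begin{equation}\label{eq:psi}
\Psi(\lambda v)=\lambda'\Phi(v)\qquad\text{for some }0<\lambda'\le\lambda^2,
\end{equation}
and the entries of $\Psi(\lambda v)$ obey the same bound. Append four shifts by $1/2$ to every output signal. They turn $P_0[y]$ into $P_2[16^{-4}y]$, that is, they move each displacement from $\theta=2k$ to $\theta=2k+2$. We call the result the \emph{step gadget}.

\startpara{The initial configuration}
For $|a|\le10^{-7}$, let $Q_a$ be the signal $P_0[x]$ with $x_0=a$ and all other entries zero. It is computed by a gadget without inputs, because on $I$
\[
Q_a=\begin{cases}
\max\big(P_0[0],\ a+(1-a)|\theta|\big)&\text{if }a\ge0,\\
\vex\min\big(P_0[0],\ a+(2M+4)|\theta|\big)&\text{if }a<0.
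\end{cases}
\]
Choose a rational $\lambda_*>0$ such that the entries of $\lambda_*v^0$ are at most $10^{-7}$ in absolute value. The \emph{initial gadget} outputs the wire $(Q_a,Q_{-a})$ for each entry $a$ of $\lambda_*v^0$.

\startpara{The game}
Replace every input of the step gadget by a stochastic \emph{loop state}. It moves with probability $p=1/2$ to the corresponding output of the step gadget, and with probability $1-p$ to the corresponding output of the initial gadget. Every cycle passes through a loop state, and the initial gadget is acyclic, so the game is stopping. It can be built in polynomial time.

Define vectors $x_k$ by $x_k=0$ for $k<0$, and
\[
x_0=(1-p)\lambda_*v^0,\qquad x_{k+1}=p\,16^{-4}\,\Psi(x_k)\quad(k\ge0).
\]
By~\eqref{eq:psi}, $x_k=\lambda_kv^k$ with $\lambda_k>0$ for $0\le k\le K$, and $x_k=0$ for $k>K$. Each coordinate of this sequence is small. Assign the corresponding wires to the loop states, and evaluate the gadgets to obtain functions for all other states. The recurrence says exactly that the equations of the loop states hold too. So we have a fixpoint of $F$, and by uniqueness it is $h$.

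Let $s_0$ be the loop state for the first signal of the answer entry, and let $z(\theta)=4K\theta-4K^2$ be the tangent to the parabola at $2K$. By~\eqref{eq:signal}, the convex function $h_{s_0}-z$ has its minimum at $2K$. That minimum is $\lambda_K$ if the machine accepts, and $-\lambda_K$ otherwise. By~\eqref{eq:ach}, $\vec z$ is achievable if and only if the machine accepts.

\startpara{Reachability objectives}
Almost every play visits exactly one affine leaf, and no other state carries a reward. We may therefore apply one increasing affine map to all leaf rewards and to the threshold, so that the leaf rewards lie in $[0,\frac12]^2$. Then replace a leaf with reward $(a_1,a_2)$ by a lottery that reaches two fixed terminal states with probabilities $a_1$ and $a_2$, and a third one otherwise. This proves the first part of the theorem.

\startpara{A fixed discount factor}
With discount factor $\delta$, the functions of the successors are multiplied by $\delta$ in each equation. Pad both gadgets with one-successor states so that they are layered, with all outputs at depth $0$ and all inputs at the same depth $D$. Multiply every affine leaf at depth $j$ by $\delta^{-j}$. Under discounting, the gadgets now produce their former outputs, provided that their inputs are multiplied by $\delta^{-D}$.

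Multiply the leaves of the initial gadget by a further factor $2\delta^{-D-1}-1$, and keep the probabilities $1/2$ in the loop states. If $f$ and $f_0$ are the former outputs of the step gadget and the initial gadget, the equation of a loop state gives
\[
\tfrac\delta2\big(f+(2\delta^{-D-1}-1)f_0\big)=\delta^{-D}\big(pf+(1-p)f_0\big),\qquad\text{where } p=\delta^{D+1}/2 .
\]
So the argument above applies with this value of $p$, with the functions of the loop states and the threshold multiplied by $\delta^{-D}$. This completes the proof of Thm.~\ref{thm:lower}. \qed

\begin{remark}\label{rem:bits}
The construction also shows how large Pareto curves can be. By Lem.~\ref{lem:parabola}, they can have $2^{\Omega(n)}$ extremal points. Moreover, in the undiscounted game above we have $\lambda_0\le1/2$ and $\lambda_{k+1}\le\lambda_k^2$, so $0<\lambda_K\le2^{-2^K}$. The piece of $h_{s_0}$ over $[2K,2K+1]$ corresponds to a rational extremal point whose second coordinate differs from an integer by $3\lambda_K$. Its denominator has at least $2^{2^m}-2$ bits, although the game can be chosen of size polynomial in $m$.
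\end{remark}

\section{Conclusions}

We have bounded the number of extremal points of two-objective Pareto curves, as asked in~\cite{BF16}, and shown that achievability in stopping and discounted games is \RatEXP-complete. Whether the problem lies in \EXPTIME is therefore purely a question about arithmetic. It does if $\PosSLP\in\mathsf P$. Conversely, an \EXPTIME algorithm would decide in exponential time the sign of a coordinate of the $2^m$-th iterate of an integer polynomial map at a given point.

Our algorithm uses the stopping assumption through the bound $T$, and we have not determined the complexity without it. It also remains to close the gap between $2^{\Omega(n)}$ and $2^{O(n^2)}$ for the number of extremal points.

\appendix

\section{Separation bound (proof of Lem.~\ref{lem:sep})}\label{app:sep}

Let $N=N_n$. Take variables $\theta_0,\dots,\theta_N$ and $v_{s,i}$ for $s\in S$ and $0\le i\le N$. Let $g_s$ interpolate the points $(\theta_i,v_{s,i})$. Consider the following conditions.
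\begin{itemize}
\item $0=\theta_0<\dots<\theta_N=1$, and every $g_s$ is convex.
\item The equations of terminal and stochastic states hold at every $\theta_i$.
\item For $s\in S_\Box$, we have $g_s\ge r_s+g_t$ at every $\theta_i$ for all successors $t$. For each $i\ge1$, some $t$ gives equality at both $\theta_{i-1}$ and $\theta_i$.
\item For $s\in S_\Diamond$, we have $g_s\le r_s+g_t$ at every $\theta_i$ for all successors $t$. For each $i$, either some $t$ gives equality at $\theta_i$, or $0<i<N$ and $\theta_i$ is not a breakpoint of $g_s$.
\end{itemize}
These conditions imply $Fg=g$, and hence $g=h$. They are satisfiable by Thm.~\ref{thm:size} and Lem.~\ref{lem:basic}.\ref{it:affine}. Adding the condition $y=\min_i(v_{s_0,i}-z(\theta_i))$, we obtain an existential formula that holds only for $y=\mu$. It has $k=2^{\poly}$ quantified variables, and its polynomials have degree at most $2$ and integer coefficients of $\poly$ bits.

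By quantifier elimination~\cite[Thm.~14.16]{BPR06}, the formula is equivalent to a quantifier-free one in $y$ whose polynomials have integer coefficients of $\poly\cdot2^{O(k)}$ bits. Since it defines a single point, $\mu$ is a root of a non-zero one among these polynomials. Cauchy's lower bound on non-zero roots gives the lemma. \qed

\section{The Newton step (proof of Lem.~\ref{lem:newton})}\label{app:newton}

For a tuple $f$ of convex functions, let $D_f(x,y)$ be the largest amount by which a component of $f$ lies below its chord over $[x,y]$. This quantity is continuous and grows with the interval, and $|D_g-D_h|\le2\eta$. We will use one elementary fact. If a polygon on $[y-p,y+q]$ has $y$ as its only possible breakpoint, with slope increase $\chi$, then it is farthest below its chord at $y$, by
\begin{equation}\label{eq:gap}
\chi\,\frac{pq}{p+q}\ \in\ \big[\tfrac12\chi\min(p,q),\ \chi\min(p,q)\big].
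\end{equation}

The \emph{slack} of a transition from $s$ to $t$ is $e_{s,t}=h_s-r_s-h_t$ if $s\in S_\Box$, and $e_{s,t}=r_s+h_t-h_s$ if $s\in S_\Diamond$. It is non-negative. Let $\Theta$ consist of the breakpoints of $h$ and the ends of $I=[a,b]$. The \emph{critical scales} are the non-zero numbers among $D_h(x,y)$ and $e_{s,t}(x)$, for $x,y\in\Theta$. There are $2^{O(n^2)}$ of them by Thm.~\ref{thm:size}.

We first describe the procedure, and then analyse it under the hypothesis of the lemma. All constants in $O(\cdot)$ are absolute.

\subsection{The procedure}

\startpara{Grid}
Let $x_0=a$, and let $x_i$ be the largest $x\le b$ with $D_g(x_{i-1},x)\le4\eta$. Stop when $x_K=b$. Between consecutive points of $\Theta$ we have $D_g\le2\eta$, so each step reaches or passes a new point of $\Theta$, and $K\le N_n$. To compute $x_i$, take for each $s$ the steepest line through $(x_{i-1},g_s(x_{i-1}))$ that stays below $g_s+4\eta$ on $[x_{i-1},b]$, and find the last point at which it is at least $g_s$. Then $x_i$ is the smallest of these points.

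For $1\le k\le K$, let $G_{s,k}$ be the chord of $g_s$ over the middle third of $[x_{k-1},x_k]$.

\startpara{Contacts}
Let $s\in S_\Diamond$. An index $0<i<K$ is a \emph{contact} of $s$ if $(r_s+g_t-g_s)(x_i)\le20\eta$ for some successor $t$, which we call its \emph{witness}. The indices $0$ and $K$ also count as contacts.

\startpara{Linear equations}
We look for affine functions $V_{s,k}$, for $s\in S$ and $1\le k\le K$. The unknowns are their values $V_{s,k}(x_i)$ for $i\in\{k-1,k\}$. Each unknown is set equal to the expression in the first case below that applies.
\begin{enumerate}
\item\label{eq:known} If $s$ is terminal or $i\in\{0,K\}$: the number $h_s(x_i)$.
\item\label{eq:rand} If $s\in S_\bigcirc$: $\ r_s(x_i)+\sum_t\Delta(s,t)V_{t,k}(x_i)$.
\item\label{eq:max} If $s\in S_\Box$: $\ r_s(x_i)+V_{t,k}(x_i)$, where $t$ is a successor that maximises $g_t$ at the midpoint of $[x_{k-1},x_k]$.
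\item\label{eq:contact} If $s\in S_\Diamond$ and $i$ is a contact with witness $t$:
\[r_s(x_i)+pV_{t,i}(x_i)+(1-p)V_{t,i+1}(x_i),\]
where $p\in[0,1]$ minimises the absolute value of the slope of $G_{s,k}-r_s-pG_{t,i}-(1-p)G_{t,i+1}$.
\item\label{eq:free} If $s\in S_\Diamond$ and $i$ lies strictly between consecutive contacts $j<j'$:
\[qV_{s,j+1}(x_j)+(1-q)V_{s,j'}(x_{j'}),\qquad\text{where }x_i=qx_j+(1-q)x_{j'}.\]
\end{enumerate}
The numbers in case~\ref{eq:known} are available. For terminal $s$ we have $h_s=r_s$. At an end of $I$, taking the convex envelope has no effect, so $h$ is there the value of a single-objective game in which \PTWO may also stop and pay the cap. We find it by trying all selections of moves.

The equations have the form $v=c+Pv$ with a non-negative matrix $P$. Give an unknown of state $s$ the weight $2w_s$ in case~\ref{eq:free}, and $2w_s-1$ otherwise. By the inequalities for $w$, the vector $\omega$ of these weights satisfies $P\omega\le\omega-1$. Hence $\sum_{l\ge0}P^l\mathbf 1\le\omega\le2T$. The equations thus have a unique solution, and
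\begin{equation}\label{eq:stable}
\text{a vector that satisfies them up to an error $\epsilon$ is within $2T\epsilon$ of it.}
\end{equation}

\startpara{Output}
For $0<i<K$, let $x_i^-=x_i-\frac13\min(x_i-x_{i-1},\,x_{i+1}-x_i)$, and let $x_K^-=b$. Take the graphs of $V_{s,i}$ over $[x_{i-1},x_i^-]$ for $1\le i\le K$, and of $\max(V_{s,i},V_{s,i+1})$ over $[x_i^-,x_i]$ for $0<i<K$. The output $g'_s$ is the lower convex hull of their union.

\startpara{Frugality}
Only the solution of the linear equations needs comment. A non-singular system in $l$ unknowns is solved by a uniform arithmetic circuit of depth $O(\log^2l)$~\cite{Csanky76}. Here $l\le2^{\poly}$, so evaluating that circuit depth-first takes $\poly$ registers and $2^{\poly}$ steps.

\subsection{The grid locates the significant breakpoints}

From now on assume the hypothesis of the lemma. That is, $\rho\le1/200$ and
\begin{equation}\label{eq:dich}
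\text{every critical scale is at most $\rho\eta$ or at least $\eta/\rho$.}
\end{equation}
Let $y_0=a$, and let $y_i$ be the largest $y\in\Theta$ with $D_h(y_{i-1},y)\le\rho\eta$, until $b$ is reached. Put $L_i=y_i-y_{i-1}$ and $\lambda_i=\min(L_i,L_{i+1})$.

\begin{lemma}\label{lem:grid}
We have $y_K=b$, and $y_i\le x_i\le y_i+20\rho\lambda_i$ for $0<i<K$.
\end{lemma}
\begin{proof}
Note that $20\rho\le1/10$. By induction, assume $y_{i-1}\le x_{i-1}\le y_{i-1}+L_i/10$. Then $D_g(x_{i-1},y_i)\le\rho\eta+2\eta$, so $x_i\ge y_i$. If $y_i=b$, then $i=K$ and we are done.

Otherwise, let $y^+$ be the next point of $\Theta$ after $y_i$, and let $\lambda=\min(L_i,y^+-y_i)\le\lambda_i$. By the choice of $y_i$ and~\eqref{eq:dich}, $D_h(y_{i-1},y^+)\ge\eta/\rho$. Let $s$ be a state that attains $D_h(y_{i-1},y^+)$, and let $f$ interpolate $h_s$ at $y_{i-1}$, $y_i$ and $y^+$. Then $h_s\le f\le h_s+\rho\eta$ on $[y_{i-1},y^+]$. By~\eqref{eq:gap}, the slope increase $\chi$ of $f$ at $y_i$ satisfies $\chi\lambda\ge\eta/\rho-\rho\eta$. Put $q=20\rho\lambda$, which is at most $y_i-x_{i-1}$. By~\eqref{eq:gap} again,
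\[
D_h(x_{i-1},y_i+q)\ \ge\ \chi q/2-\rho\eta\ \ge\ (10-10\rho^2-\rho)\eta\ >\ 6\eta .
\]
So $D_g(x_{i-1},y_i+q)>4\eta$, and $x_i<y_i+q<b$. \qed
\end{proof}

Let $H_{s,k}$ be the chord of $h_s$ over $[y_{k-1},y_k]$, and let $\bar h_s$ be the polygon formed by these chords. Then $0\le\bar h_s-h_s\le\rho\eta$. Similarly, let $\bar e_{s,t}$ interpolate $e_{s,t}$ at the points $y_i$. It is non-negative and within $\rho\eta$ of $e_{s,t}$.

By Lem.~\ref{lem:grid}, the middle third of $[x_{k-1},x_k]$ lies in $[y_{k-1},y_k]$ and has length at least $0.3L_k$. At its ends, $G_{s,k}$ and $H_{s,k}$ differ by at most $2\eta$. Hence
\begin{equation}\label{eq:slopes}
\text{the slopes of $G_{s,k}$ and $H_{s,k}$ differ by $O(\eta/L_k)$.}
\end{equation}

\begin{lemma}\label{lem:contact}
Let $s\in S_\Diamond$ and $0<i<K$. If $i$ is a contact with witness $t$, then $e_{s,t}(y_i)\le\rho\eta$. If $i$ is not a contact, then $e_{s,t}(y_i)\ge\eta/\rho$ for all successors $t$.
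\end{lemma}
\begin{proof}
The function $r_s+g_t-g_s$ is within $3\eta$ of $\bar e_{s,t}$. So a witness $t$ has $\bar e_{s,t}(x_i)\le23\eta$. Since $x_i$ lies in the first tenth of $[y_i,y_{i+1}]$ and $\bar e_{s,t}\ge0$, we get $e_{s,t}(y_i)\le23\eta/0.9<\eta/\rho$. The first claim follows from~\eqref{eq:dich}.

For the second claim, by~\eqref{eq:dich} it suffices to show that $i$ is a contact whenever $e_{s,t}(y_i)\le\rho\eta$ for some $t$. Let $\chi$ be the slope increase of $\bar h_t$ at $y_i$. As $\bar e_{s,t}(y_{i-1})\ge0$, the slope of $\bar e_{s,t}$ to the left of $y_i$ is at most $\rho\eta/L_i$. As $\bar h_s$ is convex, its slope to the right of $y_i$ is at most $\rho\eta/L_i+\chi$. By~\eqref{eq:gap},
\[
\tfrac12\chi\,(x_i-y_i)\ \le\ D_{\bar h}(x_{i-1},x_i)\ \le\ 4\eta+2\|g-\bar h\|\ \le\ 7\eta .
\]
Therefore $\bar e_{s,t}(x_i)\le2\rho\eta+14\eta\le15\eta$, and $(r_s+g_t-g_s)(x_i)\le18\eta$. \qed
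\end{proof}

\subsection{The chords almost satisfy the equations}

\begin{lemma}\label{lem:residual}
The functions $H_{s,k}$ satisfy the linear equations up to an error $O(\rho\eta)$.
\end{lemma}
\begin{proof}
In cases~\ref{eq:known} and~\ref{eq:rand} there is no error.

\emph{Case~\ref{eq:max}.} At the midpoint of $[x_{k-1},x_k]$, the chosen successor has $e_{s,t}\le2\eta$, and so $\bar e_{s,t}\le3\eta$. This point lies in $[y_{k-1},y_k]$, at distance at least $0.4L_k$ from both ends. Hence $e_{s,t}\le7.5\eta$ at $y_{k-1}$ and $y_k$, and~\eqref{eq:dich} improves this to $\rho\eta$. These are the values of the affine function $H_{s,k}-r_s-H_{t,k}$ at the two points. So this function is $O(\rho\eta)$ at $x_{k-1}$ and $x_k$.

\emph{Case~\ref{eq:contact}.} By Lem.~\ref{lem:contact}, $e_{s,t}(y_i)\le\rho\eta$. Since $\bar e_{s,t}\ge0$, its slope is at most $\rho\eta/\lambda_i$ to the left of $y_i$, and at least $-\rho\eta/\lambda_i$ to the right. Writing a dot for the slope of an affine function, and using the convexity of $\bar h_s$, we get
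\[
\dot H_{t,i}-\rho\eta/\lambda_i\ \le\ \dot H_{s,i}-\dot r_s\ \le\ \dot H_{s,i+1}-\dot r_s\ \le\ \dot H_{t,i+1}+\rho\eta/\lambda_i .
\]
Recall that $k\in\{i,i+1\}$. So for some $p\in[0,1]$, the affine function
\[
E_p=H_{s,k}-r_s-pH_{t,i}-(1-p)H_{t,i+1}
\]
has $|\dot E_p|\le\rho\eta/\lambda_i$. By~\eqref{eq:slopes}, the value of $p$ chosen by the procedure gives $|\dot E_p|=O(\eta/\lambda_i)$. Also $|E_p(y_i)|=e_{s,t}(y_i)\le\rho\eta$. With Lem.~\ref{lem:grid} we obtain
\[
|E_p(x_i)|\ \le\ \rho\eta+20\rho\lambda_i\cdot O(\eta/\lambda_i)\ =\ O(\rho\eta).
\]

\emph{Case~\ref{eq:free}.} Let $J$ be the interval from the midpoint of $[y_j,y_{j+1}]$ to the midpoint of $[y_{j'-1},y_{j'}]$. By Lem.~\ref{lem:contact}, every successor $t$ has $\bar e_{s,t}\ge\eta/(2\rho)$ on $J$, and hence $e_{s,t}>0$ on $J$. By Lem.~\ref{lem:basic}.\ref{it:affine}, $h_s$ equals an affine function $\ell$ on $J$. For each $l$ with $j<l\le j'$, the affine function $H_{s,l}-\ell$ lies in $[0,\rho\eta]$ on at least half of $[y_{l-1},y_l]$. So it is $O(\rho\eta)$ at $x_{l-1}$ and $x_l$. The three values in the equation are thus within $O(\rho\eta)$ of the values of $\ell$, which satisfy it exactly. \qed
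\end{proof}

We can now finish the proof of Lem.~\ref{lem:newton}. By Lem.~\ref{lem:residual} and~\eqref{eq:stable}, $|V_{s,k}-H_{s,k}|=O(T\rho\eta)$ on $[x_{k-1},x_k]$. The same bound holds on $[x_{k-1}^-,x_{k-1}]$ for $k\ge2$, since that interval is at most a third as long.

By Lem.~\ref{lem:grid}, $x_i-x_i^-\ge0.3\lambda_i\ge x_i-y_i$, so $y_i\in[x_i^-,x_i]$. Hence $\bar h_s$ equals $H_{s,i}$ on $[x_{i-1},x_i^-]$, and it equals $\max(H_{s,i},H_{s,i+1})$ on $[x_i^-,x_i]$. All the graphs used for the output are therefore within $O(T\rho\eta)$ of $\bar h_s$, and so of $h_s$. Since $h_s$ is convex, their lower convex hull $g'_s$ is also within $O(T\rho\eta)$ of $h_s$. \qed

\end{document}
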